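\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{introthm}{Theorem \ref{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that deques and two stacks in parallel\\ have equal growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019 Elvey Price proved that the permutations sortable by a double ended queue (deque) and those sortable by two stacks in parallel (2sip) have equal exponential growth rates. His argument depends on two earlier bijections between these permutations and families of lattice walks. In this note we give a short proof from the definitions of the machines. It rests on one observation: if a deque and a pair of preloaded stacks perform the same operations, then a one-line rule recovers the output of the deque from the output of the stacks.
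\end{abstract}

\section{Introduction}

Knuth \cite{K68} began the study of the permutations that a data structure can produce from the input $12\cdots n$. Their inverses are the permutations that it can sort, so the two counting problems are the same. For one stack the answer is a Catalan number. We are concerned with two larger machines, each with four operations $I_1,I_2,O_1,O_2$:
\begin{itemize}
\item Two stacks in parallel (2sip). Here $I_j$ pushes the next input element onto stack $j$, and $O_j$ pops stack $j$ to the output.
\item A double ended queue (deque), which is a list with ends labelled $1$ and $2$. Here $I_j$ attaches the next input element at end $j$, and $O_j$ sends the element at end $j$ to the output.
\end{itemize}
Let $p_n$ and $d_n$, respectively, be the numbers of permutations of length $n$ that these machines can produce when they start empty.

Albert, Atkinson and Linton \cite{AAL10} bounded the growth rates of both sequences and raised the possibility that they coincide. Albert and Bousquet-M\'elou \cite{AB15} found functional equations for the generating function of $p_n$. Elvey Price and Guttmann \cite{EG17} related it to that of $d_n$, and obtained a conditional proof that the growth rates agree. Elvey Price \cite{EP19} then proved this unconditionally:

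\begin{introthm}
The limits $\mu_p=\lim_{n\to\infty}\sqrt[n]{p_n}$ and $\mu_d=\lim_{n\to\infty}\sqrt[n]{d_n}$ exist and are equal.
\end{introthm}

The difficulty is that many sequences of operations produce the same permutation. The proof in \cite{EP19}, which is the only earlier unconditional proof that we know, deals with this by quoting two theorems, \cite[Prop.~6]{AB15} and \cite[Prop.~2.5]{EG17}. For each machine, these assign a unique canonical lattice walk to each permutation produced. The proof then introduces a third family, the \emph{big-walks}, constructs a bijection on it that reflects the endpoint, joins many big-walks together, and verifies that the result is canonical.

We keep the three-stage plan of the construction in \cite{EP19}: load the stacks, run many blocks while steering the two heights towards each other, and unload. The new ingredient is Lemma \ref{decode}, which recovers the permutation produced by a deque from the output of two stacks. Since it holds for \emph{every} sequence of operations, we need neither of the two quoted theorems, nor the third family and its bijection, nor the final verification. The lemma starts from the familiar picture of a deque as two stacks joined at the bottom, which also underlies the sortability test of Rosenstiehl and Tarjan \cite{RT84}, as corrected by Denton \cite{D12}.

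The note is organised as follows. Section \ref{main} contains the whole proof of Theorem \ref{mainthm}. The statement in \cite[Thm.~2.11]{EP19} adds that the auxiliary big-walks have this growth rate too, and in Section \ref{big} we recover that assertion from the same construction. Neither section assumes any result from the literature.

\section{The growth rates of the two machines}\label{main}

We begin with the words that drive the machines, and then compare the effects of one word on both.

\begin{defn}
An \emph{operation sequence} of size $n$ is a word in $I_1,I_2,O_1,O_2$ with $n$ inputs and $n$ outputs, in which no prefix has more outputs than inputs. Its \emph{mirror} is obtained by exchanging the subscripts $1$ and $2$.
\end{defn}

A deque can perform any operation sequence, and by symmetry a sequence and its mirror produce the same permutation. Two stacks can perform the sequence provided that it never pops an empty stack.

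\begin{lemma}\label{decode}
Let $w$ be an operation sequence that produces $\pi_1\cdots\pi_n$ on a deque. Suppose that two stacks, whose initial elements are all at most $0$, perform $w$ on the input $12\cdots n$ and output $\sigma_1\cdots\sigma_n$. Then, with $R_i=\{1,\ldots,n\}\setminus\{\pi_1,\ldots,\pi_{i-1}\}$, we have
\[
\pi_i=\begin{cases}\sigma_i&\text{if }\sigma_i\in R_i,\\ \min R_i&\text{otherwise.}\end{cases}
\]
In particular, $\sigma$ alone determines $\pi$.
\end{lemma}

\begin{proof}
Run the two machines side by side. We show that the following holds throughout:
\begin{quote}
The deque can be cut into two pieces, possibly empty, so that piece $j$, read from end $j$, is a top segment of stack $j$, read downwards.
\end{quote}
This is true at the start and is preserved by inputs. Consider the $i$th output operation, which by symmetry we take to be $O_1$. Just before it, $R_i$ consists of the elements in the deque and those not yet input.

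If piece $1$ is non-empty, both machines output its first element. So $\sigma_i=\pi_i\in R_i$, and the property is preserved.

If piece $1$ is empty, the whole deque is a top segment of stack $2$. Then stack $1$ holds no element of $R_i$, so $\sigma_i\notin R_i$. The deque outputs the lowest element of the segment, which is $\min R_i$ because elements are input in increasing order. What remains of the deque is still a top segment of stack $2$, so the property is again preserved.
\end{proof}

For example, $I_1I_1I_1O_1O_2I_2O_1O_1$ produces $3,1,2,4$ on a deque. Two stacks that start with $0$ on top of stack $2$ output $3,0,2,1$ instead. The rule keeps the $3$, changes the $0$ to $1$, keeps the $2$, and changes the final $1$, which has already been used, to $4$.

\begin{thm}\label{mainthm}
The limits $\mu_p=\lim_{n\to\infty}\sqrt[n]{p_n}$ and $\mu_d=\lim_{n\to\infty}\sqrt[n]{d_n}$ exist and are equal.
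\end{thm}

\begin{proof}
We will show that
\begin{equation}\label{key}
d_n^{\,k}\leq p_{(k+4)n}\qquad\text{for all }n,k\geq1.
\end{equation}
Take a list of $k$ permutations of length $n$ that a deque can produce, and choose any operation sequences $w_1,\ldots,w_k$ producing them. Starting with two empty stacks and the input $1,2,\ldots,(k+4)n$, proceed in three stages:
\begin{itemize}
\item[(1)] Push $2n$ elements onto stack $1$, then $2n$ onto stack $2$.
\item[(2)] In round $r=1,\ldots,k$, perform $w_r$ or its mirror, choosing so that the stack which begins the round shorter has no net loss of height. Break ties arbitrarily.
\item[(3)] Empty stack $1$, then stack $2$.
\end{itemize}
The choice in stage (2) is possible because, if $w_r$ changes the heights by $(\delta,-\delta)$, then its mirror changes them by $(-\delta,\delta)$. A round has only $n$ outputs, so it can be performed if both heights begin at least $n$. This condition passes from each round to the next: the heights sum to $4n$, so the taller stack begins with at least $2n$ elements and loses at most $n$, while the shorter has no net loss. Hence the stacks produce a permutation of length $(k+4)n$.

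The $r$th block of $n$ entries of this permutation is the output of round $r$. After $(r+3)n$ is subtracted from every label, that round has input $12\cdots n$, and the elements already in the stacks are at most $0$. By Lemma \ref{decode}, the block determines the $r$th permutation of our list, whether or not $w_r$ was mirrored. Different lists therefore give different permutations, which proves \eqref{key}.

Finally, put $\mu=\sup_{n\geq1}\sqrt[n]{d_n}$, which is finite as $d_n\leq4^{2n}$. A deque can imitate two stacks by using one end for each, so $p_N\leq d_N\leq\mu^N$. Appending $I_1O_1$ shows that $p_N$ is non-decreasing, so \eqref{key} gives $p_N\geq d_n^{\lfloor N/n\rfloor-4}$ for $N\geq5n$. Thus $\liminf_N\sqrt[N]{p_N}\geq\sqrt[n]{d_n}$ for every $n$, and both $\sqrt[N]{p_N}$ and $\sqrt[N]{d_N}$ tend to $\mu$.
\end{proof}

\section{The growth rate of big-walks}\label{big}

Big-walks played no part above, and we treat them only to recover the remaining assertion of \cite[Thm.~2.11]{EP19}. We write the steps $N,E,S,W$ of that paper as $I_1,I_2,O_1,O_2$.

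\begin{defn}
A \emph{loop} is a non-empty operation sequence that two initially empty stacks can perform. A \emph{big-walk} is an operation sequence that is both \emph{eager}, meaning that it has no factor $I_1O_2$ or $I_2O_1$, and \emph{standard}, meaning that each factor which is a loop begins with $I_1$. Let $b_n$ be the number of big-walks of size $n$.
\end{defn}

The next lemma takes the place of Lemma \ref{decode}. Its proof adapts the uniqueness argument of \cite[Prop.~2.5]{EG17}, which we shorten by following the smallest new element.

\begin{lemma}\label{unique}
Fix the input and the initial contents of two stacks, with all elements distinct and at least $n$ in each stack. Then different big-walks of size $n$ give different outputs.
\end{lemma}

\begin{proof}
Label the input in increasing order, and suppose that big-walks $u\neq v$ give the same output. In an eager sequence, the next operation is an input exactly when the next element to be output has not yet been input. By induction, $u$ and $v$ move the same element at every step. Just before their first difference the two runs have identical stacks, so the differing letters must be inputs. Say that $v$ has $I_2$. Call the elements in the stacks before this step \emph{old}, and those input from this step onwards \emph{new}.

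Follow both runs for as long as the stacks hold a new element, and let $a$ denote the smallest one that they currently hold. We claim that $a$ lies in different stacks in the two runs. This is true at first. When $a$ is output, it is on top of its stack, so in each run all remaining new elements lie in the other stack. The claim therefore passes to the next value of $a$.

An old element lies in the same stack in both runs, so it lies beneath $a$ in one of them. Hence no old element is output during this period. The period must end, since the total height of the stacks is at its minimum when $v$ finishes. The corresponding factor of $v$ outputs exactly the elements that it inputs, so it is a loop beginning with $I_2$. This is impossible, as $v$ is standard.
\end{proof}

\begin{thm}
Let $\mu=\mu_p=\mu_d$. Then $p_n\leq b_n\leq2\mu^n$ for all $n\geq1$. In particular, $\mu_b=\lim_{n\to\infty}\sqrt[n]{b_n}$ exists and equals $\mu$.
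\end{thm}

\begin{proof}
For the lower bound we argue as in \cite{AB15,EG17}. Order the letters by $O_1<O_2<I_1<I_2$, and take the lexicographically least sequence producing a given permutation on two empty stacks. Swapping the two letters of a factor $I_1O_2$ or $I_2O_1$, or mirroring a loop that begins with $I_2$, would give a smaller valid sequence with the same output. So the least sequence is a big-walk, and $p_n\leq b_n$.

For the upper bound, apply stages (1)--(3) to any big-walks $w_1,\ldots,w_k$ of size $n$, and record which rounds were mirrored. This record and the resulting permutation determine $w_1,\ldots,w_k$ in turn. Indeed, the earlier rounds determine the stacks at the start of round $r$, and Lemma \ref{unique} then identifies $w_r$, with the names of the stacks exchanged if that round was mirrored. Therefore
\[
b_n^{\,k}\leq2^kp_{(k+4)n}\leq2^k\mu^{(k+4)n}.
\]
Taking $k$th roots and letting $k\to\infty$ gives $b_n\leq2\mu^n$.
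\end{proof}

\begin{thebibliography}{9}

\bibitem{AAL10} M. Albert, M. Atkinson and S. Linton, Permutations generated by stacks and deques, \emph{Ann. Comb.} 14 (2010), 3--16.

\bibitem{AB15} M. Albert and M. Bousquet-M\'elou, Permutations sortable by two stacks in parallel and quarter plane walks, \emph{European J. Combin.} 43 (2015), 131--164.

\bibitem{D12} D. Denton, Methods of computing deque sortable permutations given complete and incomplete information, arXiv:1208.1532 (2012).

\bibitem{EP19} A. Elvey Price, Permutations sortable by deques and two stacks in parallel share the same growth rate, arXiv:1912.00056 (2019).

\bibitem{EG17} A. Elvey Price and A. J. Guttmann, Permutations sortable by deques and by two stacks in parallel, \emph{European J. Combin.} 59 (2017), 71--95.

\bibitem{K68} D. E. Knuth, \emph{The Art of Computer Programming, Vol.~1: Fundamental Algorithms}, Addison-Wesley, 1968.

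\bibitem{RT84} P. Rosenstiehl and R. E. Tarjan, Gauss codes, planar Hamiltonian graphs, and stack-sortable permutations, \emph{J. Algorithms} 5 (1984), 375--390.

\end{thebibliography}

\end{document}
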